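\documentclass[a4paper,10pt,oneside,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\mm}{\mathsf m}
\newcommand{\sS}{\mathsf S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
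\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Solvability Threshold in the Kazantsev-Kraichnan Model]
{The Solvability Threshold in the Kazantsev-Kraichnan Model and the Minkowski Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a passive vector field in $\R^3$ driven by a white-in-time Gaussian velocity of H\"older exponent $\alpha$, without assuming isotropy or incompressibility. The sign of one eigenvalue on the sphere decides whether the equation can be solved. If it is negative, there is well-posedness with anomalous regularization. If it is positive, a generic smooth datum admits no solution, even for a short random time and with no moment condition, and the resistive equation is an almost sure dynamo for generic data. For isotropic noise the sign changes at Kazantsev's exponent $\alpha=1/2$. Using the Minkowski problem of convex geometry, we show that at $\alpha=1/2$ the eigenvalue is never positive, whatever the anisotropy, and we characterize when it vanishes. Consequently a generic noise regularizes the vector field beyond Kazantsev's exponent.
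\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider the induction equation on $\R^3$,
\begin{equation}\label{eq:ind}
\partial_tM=\nabla\times(u\times M)+\nu\Delta M,\qquad \nabla\cdot M=0 .
\end{equation}
It governs a magnetic field in a fluid of resistivity $\nu\ge0$. It is also the vorticity equation, once the relation between $M$ and $u$ is dropped. In the Kazantsev-Kraichnan model \cite{Kaz,Kra} the velocity is a centered Gaussian field with covariance $\delta(t-t')Q(x-y)$, where
\begin{equation}\label{eq:Q}
Q(x)=\int_{\R^3}e^{ip\cdot x}q(p)\dd p,\qquad q(p)=\langle p\rangle^{-3-2\alpha}\,\mm(p/|p|).
\end{equation}
The exponent $\alpha\in(0,1)$ measures the spatial regularity of $u$. The matrix function $\mm$, which we call the \emph{profile}, distributes the energy among directions. The classical isotropic incompressible model is $\mm(n)=I-n\otimes n$.

For the classical profile, $\nu=0$ and $\alpha<1/2$, Bagnara, Grotto and Maurelli \cite{BGM} proved that \eqref{eq:ind} is well posed in negative Sobolev spaces and that solutions gain $1-\alpha$ derivatives. The value $1/2$ is the one above which Kazantsev \cite{Kaz} found growth of the mean magnetic energy. Both results rest on explicit computations of second moments, and this leaves two questions. First, is the threshold an obstruction to solving the equation, or only to finiteness of the variance? Second, why is it $1/2$, and can a different noise go past it? Without isotropy the covariance equation does not reduce to a scalar one, and no explicit computation is available.

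Our first result is an exact criterion for solvability, valid for every smooth, even, nondegenerate profile.

\begin{theorem}[Informal statement, see Theorem \ref{thm:main}]\label{thm:intro1}
There is a real number $\lambda=\lambda(\alpha,\mm)$, the principal eigenvalue of an explicit operator on $\Sph$, with the following properties.
\begin{itemize}
\item If $\lambda\le0$, then \eqref{eq:ind} with $\nu=0$ has a global solution for every datum in $\dot H^{-s}_{\dv}$, where $s=\frac74-\frac\alpha2$. If $\lambda<0$, the solution gains $1-\alpha$ derivatives and is unique among solutions that do.
\item If $\lambda>0$, then for a generic smooth datum of finite energy there is no solution with $\nu=0$, even locally in time and with positive probability. For small $\nu>0$, generic data are almost surely amplified at an exponential rate of order $\nu^{1-1/\alpha}$.
\end{itemize}
\end{theorem}

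The second result locates the change of sign.

\begin{theorem}[Informal statement, see Theorem \ref{thm:threshold}]\label{thm:intro2}
For isotropic profiles, $\lambda$ has the sign of $\alpha-\frac12$. For every profile,
\begin{equation*}
\lambda(\tfrac12,\mm)\le0 .
\end{equation*}
Equality holds if and only if the transverse structure tensor of the velocity is conformal to the Hessian of a norm. It fails for an open and dense set of profiles.
\end{theorem}

Thus the restriction $\alpha<1/2$ of \cite{BGM} is sharp up to the endpoint, even for solutions without moments. On the other hand, it is a consequence of symmetry. At Kazantsev's exponent no profile is unstable, and a generic one still regularizes for some $\alpha>1/2$.

\begin{remark}\label{rem:example}
Let $P_n=I-n\otimes n$, $a=n\times e_3$ and $b=P_ne_3$. For small $\eps\ne0$, the incompressible profile
\begin{equation}\label{eq:example}
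\mm(n)=P_n+\eps\,n_3\,(a\otimes b+b\otimes a)
\end{equation}
has a threshold $\alpha_c>1/2$. There is anomalous regularization for all $\alpha<\alpha_c$, and generic nonexistence for all $\alpha>\alpha_c$.
\end{remark}

\begin{remark}
Two questions remain open. The word generic refers to Baire category, and our argument uses data spread over large regions. For a compactly supported datum and $\lambda>0$ we only prove that no square-integrable solution exists. Moreover, for profiles far from isotropic we do not prove that $\lambda<0$ on the whole interval $(0,1/2)$, but only near its right endpoint.
\end{remark}

The proofs rest on three observations. The covariance equation is symmetric for an indefinite product whose quadratic form is a $2\times2$ determinant. Its energy is convex once this determinant is fixed, and at $\alpha=1/2$ the solution of a Minkowski problem is a competitor of zero energy. Finally, a law of large numbers over distant translates turns solutions without moments into a square-integrable one.

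In the physical literature, the isotropic mean-square theory is due to Kazantsev \cite{Kaz}, Vergassola \cite{Ver}, Vincenzi \cite{Vin} and Arponen and Horvai \cite{AH}. Rogachevskii and Kleeorin \cite{RK} and Martins Afonso, Mitra and Vincenzi \cite{MMV} found that compressibility does not move the threshold in three dimensions; Theorem \ref{thm:intro2} explains this. The duality between field and vector potential, which underlies our symmetry, was used by Eyink and Neto \cite{EN}. Anisotropic magnetic fields in isotropic noise were studied in \cite{LM}. Anisotropic velocities were treated perturbatively for small $\alpha$ in \cite{HHJMS}, and for smooth flows independent of one coordinate in \cite{SA}.

On the mathematical side, anomalous regularization of passive scalars is established in \cite{CM,GGM,DGP,Row1}, and fast dynamos with Lipschitz or smooth velocity were constructed in \cite{CSV,Row2}. For vectors and nonsmooth Kraichnan noise, the only earlier rigorous result we know is \cite{BGM}, whose Fourier energy method we follow in the case $\lambda\le0$.

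Section \ref{sec:heur} explains the role of the exponent $1/2$, and Section \ref{sec:setting} contains the precise statements. We construct $\lambda$ in Section \ref{sec:eigen} and prove the convexity estimate in Section \ref{sec:convex}. Theorem \ref{thm:main} is proved in Sections \ref{sec:exist} and \ref{sec:nonexist}, and Theorem \ref{thm:threshold} in Section \ref{sec:threshold}.

\subsection{Notation}
We write $\widehat f$ and $\check f$ for the unitary Fourier transform and its inverse, $\bar k=k/|k|$ and $P_k=I-\bar k\otimes\bar k$. The subscript $\dv$ marks spaces of divergence-free fields.

For real symmetric $3\times3$ matrices we use the mixed discriminant
\begin{equation*}
[A,B,C]=\sum\epsilon_{ijk}\epsilon_{lmn}A_{il}B_{jm}C_{kn}=(A\boxtimes B):C,
\end{equation*}
where the last equality defines the symmetric matrix $A\boxtimes B$. It is symmetric and trilinear, and $[a\otimes a,b\otimes b,c\otimes c]=\det(a,b,c)^2$. In particular it is nonnegative on nonnegative matrices, and $[A,C,C]=0$ if $C$ has rank one.

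Let $\sS_k$ be the space of symmetric matrices with $Ak=0$. For $A\in\sS_k$, the notations $\det A$ and $A>0$ refer to the restriction to $k^\perp$. On $\sS_k$ we have the nondegenerate indefinite product
\begin{equation*}
(A,B)=|k|^{-2}(\tr A\tr B-\tr AB),\qquad (A,A)=2|k|^{-2}\det A .
\end{equation*}
Note that $(P_k,B)=|k|^{-2}\tr B$, and that $A\ge0$ if and only if $(A,B)\ge0$ for all $B\ge0$. Checking on matrices of rank one gives
\begin{equation}\label{eq:alg}
[N,A,B]=(k\cdot Nk)\,(A,B)\qquad\text{for }A,B\in\sS_k\text{ and symmetric }N.
\end{equation}
A \emph{section} is a map $k\mapsto A(k)\in\sS_k$ on $\R^3\smallsetminus\{0\}$.

\section{Heuristics in the Self-similar Case}\label{sec:heur}

Let $C(x)$ be the symmetric part of $\E\int M(x+y)\otimes M(y)\dd y$. It is divergence free, and $\widehat C$ is a nonnegative section. Replace $Q(0)-Q$ by its small-scale approximation $D$, which is homogeneous of degree $2\alpha$. For $\nu=0$ the covariance equation then gives
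\begin{equation}\label{eq:heur}
\frac12\frac{\mathrm d}{\mathrm dt}\int(\widehat C,\widehat C)\dd k=-\int[D,C,C]\dd x .
\end{equation}
As in Hardy's inequality, stability should be decided by the homogeneous $C$ for which the right-hand side is scale invariant. These have degree $-\frac32-\alpha$.

The right-hand side vanishes for every $D$ if $C=w(x)\,x\otimes x$. Such a tensor is the correlation of an ensemble of straight field lines. It is divergence free exactly when it has degree $-2$, and this is the critical degree exactly when $\alpha=\frac12$.

For anisotropic $D$ these tensors are in general not stationary, but they can serve as competitors. We will see that the principal mode \emph{minimizes} the right-hand side of \eqref{eq:heur} among all $C$ with the same function $\det\widehat C$. Now $C=w\,x\otimes x$ whenever $\widehat C$ is the Hessian of the support function of a symmetric convex body. Prescribing the determinant of this Hessian is the Minkowski problem, which is always solvable for even positive data. Hence the principal mode cannot grow. Homogeneous divergence-free tensors and the Minkowski problem were related, for a different purpose, by Serre \cite{Ser}.

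\section{Rigorous Setting and Main Results}\label{sec:setting}

\subsection{The noise and the notion of solution}
The following is assumed throughout.

\begin{hypothesis}
We have $\alpha\in(0,1)$. The profile $\mm$ is a smooth even map from $\Sph$ to real symmetric matrices, and $\mm(n)\ge c_*P_n$ for some $c_*>0$.
\end{hypothesis}

Since $\mm$ is real, the noise has no mean helicity. The profile is \emph{incompressible} if $\mm(n)n=0$, and \emph{isotropic} if $\mm(n)=aP_n+b\,n\otimes n$ with constants $a>0$, $b\ge0$. We set
\begin{equation*}
s=\tfrac74-\tfrac\alpha2,\qquad s_*=\tfrac32+\alpha,\qquad \beta=\tfrac32-\alpha .
\end{equation*}

Let $W=\sum_i\sigma_iW^i$ be a Wiener process with covariance $Q$. Here the $W^i$ are independent Brownian motions, and $(\sigma_i)$ is an orthonormal basis of the Cameron-Martin space $U_0$, chosen with $\widehat\sigma_i$ compactly supported. Translations act unitarily on $U_0$, and
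\begin{equation}\label{eq:QV}
\sum_i\langle F,\sigma_i\rangle^2=\langle F,Q*F\rangle\lesssim\|F\|_{H^{-s_*}}^2 .
\end{equation}
As in \cite{BGM}, we define the Stratonovich equation \eqref{eq:ind} through its It\^o form
\begin{equation}\label{eq:KK}
\mathrm dM=\curl(\mathrm dW\times M)+\cA M\dd t,\qquad\cA=\tfrac12Q(0):\nabla^2+\nu\Delta .
\end{equation}

\begin{definition}
A \emph{local solution} with datum $M_0\in H^{-s_*}_{\dv}$ consists of a filtered probability space carrying $W$, a stopping time $\tau\in[0,\infty]$ and a progressively measurable divergence-free process $M$ such that, almost surely and for $t<\tau$, we have $\int_0^t\|M_r\|^2_{H^{-s_*}}\dd r<\infty$ and
\begin{equation*}
\langle M_t,\zeta\rangle=\langle M_0,\zeta\rangle+\int_0^t\langle M_r,\cA\zeta\rangle\dd r+\int_0^t\langle M_r\times\curl\zeta,\mathrm dW_r\rangle
\end{equation*}
for each Schwartz field $\zeta$. It is \emph{global} if $\tau=\infty$. It is \emph{square integrable on} $[0,T)$ if $\tau\ge T$ and $\E\int_0^T\|M_t\|^2_{H^{-s_*}}\dd t<\infty$.
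\end{definition}

The integrability condition is the one suggested by \eqref{eq:QV}. No moments are required, and $M$ need not be a function of $W$.

\subsection{The covariance operator}
For a section $A$, define the sections $\cG A$ and $\cL A$ by
\begin{equation*}
(B,\cG A(k))=\int[q(k-l),B,A(l)]\dd l\quad(B\in\sS_k),\qquad \cL A=\cG A-(k\cdot Q(0)k)A .
\end{equation*}
The operator $\cG$ preserves nonnegativity. Since $q$ is even, it is symmetric for $\int(\cdot,\cdot)\dd k$. Put $\kappa(k)=k\cdot Q(0)k+2\nu|k|^2$.

\begin{lemma}\label{lem:spectrum}
Let $M$ be a square-integrable solution on $[0,T)$. Its \emph{spectrum} $\Gamma_t=\E\,\mathrm{Re}(\widehat M_t\widehat M_t^{\,*})$ is a nonnegative section, and it has a version which for almost every $k$ is absolutely continuous in $t$ and satisfies
\begin{equation}\label{eq:spectrum}
\partial_t\Gamma=\cG\Gamma-\kappa\Gamma .
\end{equation}
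\end{lemma}

\begin{proof}
Let $F_i=\widehat{\sigma_i\times M}$, so that the $i$-th noise coefficient has Fourier transform $\xi_i=\sqrt{-1}\,k\times F_i$. For real $b\perp k$ we have
\begin{equation*}
(b\otimes b,\mathrm{Re}\,\xi_i\xi_i^*)=|k|^{-2}|b\times(k\times F_i)|^2=|b\cdot F_i|^2.
\end{equation*}
By Parseval's identity in $U_0$,
\begin{equation*}
\sum_i|b\cdot F_i(k)|^2=\int\big[q(k-l),b\otimes b,\mathrm{Re}(\widehat M\widehat M^*)(l)\big]\dd l .
\end{equation*}
This is $\lesssim|b|^2\|M\|^2_{H^{-s_*}}$ locally uniformly in $k$. So the restriction of $\widehat M$ to a ball is an $L^2$-valued It\^o process. Apply It\^o's formula to $\int(B,\mathrm{Re}(\widehat M\widehat M^*))\dd k$, for bounded sections $B$ with compact support in $\R^3\smallsetminus\{0\}$, and take expectations.
\end{proof}

Write $\delta_pA(k)=\frac12(A(k+p)+A(k-p))-A(k)$. By \eqref{eq:alg},
\begin{equation}\label{eq:L}
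(B,\cL A(k))=\int[q(p),B,\delta_pA(k)]\dd p .
\end{equation}
The self-similar operator $\cL_0$ is defined by the same formula, with $q$ replaced by $q_0(p)=|p|^{-3-2\alpha}\mm(\bar p)$. The corresponding structure tensor is
\begin{equation}\label{eq:D}
D(x)=\int(1-\cos p\cdot x)\,q_0(p)\dd p=\int_0^\infty\frac{1-\cos r}{r^{1+2\alpha}}\dd r\int_{\Sph}|n\cdot x|^{2\alpha}\mm(n)\dd n .
\end{equation}
It is smooth and positive definite for $x\neq0$, and homogeneous of degree $2\alpha$.

Let $\cH$ be the space of smooth even sections that are homogeneous of degree $-\beta$, identified with their restrictions to $\Sph$. On $\cH$ we set
\begin{equation*}
\cK A=|k|^{2\alpha-2}\cL_0A\in\cH,\qquad\pair AB=\int_{\Sph}(A,B).
\end{equation*}

\begin{proposition}\label{prop:eigen}
There is a unique $\lambda=\lambda(\alpha,\mm)\in\R$ for which $\cK\Lambda=\lambda\Lambda$ has a solution $\Lambda>0$ in $\cH$. The eigenspace is one dimensional.
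\end{proposition}

We normalize $\pair\Lambda\Lambda=1$.

\subsection{Main results}
Let $\cX=\dot H^{-s}_{\dv}\cap\bigcap_{r\ge0}H^r$. This is a Fr\'echet space, and it contains all divergence-free Schwartz fields. A subset is \emph{residual} if its complement is a countable union of nowhere dense sets.

\begin{theorem}\label{thm:main}
There are constants $c,C,\rho,\nu_0>0$, depending only on $\alpha$ and $\mm$, such that the following hold.
\begin{enumerate}
\item[(i)] \textbf{Existence and regularization.} Let $\lambda\le0$ and $\nu\ge0$. Every $M_0\in\dot H^{-s}_{\dv}$ has a global solution, adapted to $W$, with
\begin{equation}\label{eq:gain}
\E\|M_t\|^2_{\dot H^{-s}}+|\lambda|\int_0^t\E\|M_r\|^2_{\dot H^{-s+1-\alpha}}\dd r\le Ce^{\rho t}\|M_0\|^2_{\dot H^{-s}} .
\end{equation}
Pathwise uniqueness holds in $L^2([0,T]\times\Omega;\dot H^{-s+1-\alpha})$, a class that contains this solution when $\lambda<0$.
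\item[(ii)] \textbf{Nonexistence.} Let $\lambda>0$ and $\nu=0$. No nonzero datum has a square-integrable solution on any interval $[0,T)$. For $M_0$ in a residual subset of $\cX$, every local solution has $\tau=0$ almost surely.
\item[(iii)] \textbf{Almost sure dynamo.} Let $\lambda>0$ and $0<\nu\le\nu_0$. Every $M_0\in\cX$ has a global solution with $\E\|M_t\|^2_{\dot H^{-s}}\le C\exp(C\nu^{1-1/\alpha}t)\|M_0\|^2_{\dot H^{-s}}$. For $M_0$ in a residual subset of $\cX$, every global solution satisfies
\begin{equation*}
\limsup_{t\to\infty}\frac1t\log\|M_t\|^2_{H^{-s_*}}\ge c\,\nu^{1-1/\alpha}\qquad\text{almost surely.}
\end{equation*}
\end{enumerate}
\end{theorem}

The \emph{transverse structure tensor} is $D^\perp(x)=D(x)\boxtimes(x\otimes x)$. In other words, $b\cdot D^\perp(x)b=(x\times b)\cdot D(x)(x\times b)$.

\begin{definition}
A profile is of \emph{Hessian type} if, for $\alpha=\frac12$, there are even functions $\psi$ and $w>0$, smooth on $\R^3\smallsetminus\{0\}$, with $\psi$ homogeneous of degree $1$ and
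\begin{equation}\label{eq:hessian}
\nabla^2\psi=w\,D^\perp .
\end{equation}
\end{definition}

Such a $\psi$ is even and its Hessian is positive on $x^\perp$, so it is a norm.

\begin{theorem}\label{thm:threshold}
The function $\lambda$ is continuous in $(\alpha,\mm)$, for the $C^\infty$ topology on profiles.
\begin{enumerate}
\item[(a)] If $\mm$ is isotropic, then $\lambda$ has the sign of $\alpha-\frac12$.
\item[(b)] For every profile $\lambda(\frac12,\mm)\le0$. Equality holds if and only if $\mm$ is of Hessian type, and then $\partial_\alpha\lambda(\frac12,\mm)>0$.
\item[(c)] Let $\mm$ be symmetric under rotations about an axis. If it is also symmetric under reflections in the planes containing the axis, it is of Hessian type. For incompressible $\mm$ the converse holds. The profiles with $\lambda(\frac12,\mm)<0$ are open and dense, both among all profiles and among incompressible ones.
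\item[(d)] If $\mm$ is close enough to a given isotropic profile, there is $\alpha_c\in[\frac12,1)$ such that $\lambda$ has the sign of $\alpha-\alpha_c$ for all $\alpha\in(0,1)$. Moreover $\alpha_c>\frac12$ unless $\mm$ is of Hessian type.
\end{enumerate}
\end{theorem}

\section{The Principal Eigenvalue}\label{sec:eigen}

\subsection{Nondegeneracy}

\begin{lemma}\label{lem:nondeg}
Let $p=k-l$, let $A\in\sS_k$ be nonnegative and let $b\perp l$ be a unit vector. Then
\begin{equation*}
[\mm(\bar p),A,b\otimes b]\ge c_*(b\cdot\bar k)^4\frac{|k|^2}{|p|^2}\tr A,\qquad
[\mm(\bar p),A,P_l]\ge c_*|\bar k\times\bar l|^4\frac{|k|^2}{|p|^2}\tr A .
\end{equation*}
\end{lemma}

\begin{proof}
We have $[P_p,a\otimes a,b\otimes b]=|P_p(a\times b)|^2$. The map $a\mapsto P_p(a\times b)$ from $k^\perp$ to $p^\perp$ has norm at most $1$. Its determinant is $\pm(b\cdot\bar k)(b\cdot\bar p)$, so its least singular value is at least $|b\cdot\bar k||b\cdot\bar p|$. Since $b\cdot p=b\cdot k$, the first bound follows. For the second, take $b$ parallel to $P_lk$.
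\end{proof}

\subsection{The operator in physical space}
For $0<a<3$, the Fourier transform is a bijection between smooth even homogeneous functions of degrees $-a$ and $a-3$. On spherical harmonics of even order $j$ it acts by the multiplier
\begin{equation*}
(-1)^{j/2}\,2^{3/2-a}\,\Gamma\big(\tfrac{j+3-a}2\big)\big/\Gamma\big(\tfrac{j+a}2\big).
\end{equation*}
So it depends smoothly on $a$, and $\int_{\Sph}\widehat f\,\widehat g=\int_{\Sph}fg$ when the degrees of $f$ and $g$ add up to $-3$; see \cite[Chapter 3]{Kol}.

For $A\in\cH$, the tensor $\check A$ is therefore smooth off the origin, divergence free and of degree $-\frac32-\alpha$. Since $\delta_p$ is the multiplier $\cos p\cdot x-1$,
\begin{equation}\label{eq:physical}
(B,\cL_0A(k))=-B:\widehat{D\boxtimes\check A}\,(k),\qquad B\in\sS_k .
\end{equation}
The tensor $D\boxtimes\check A$ has degree $\alpha-\frac32$, and hence
\begin{equation}\label{eq:form}
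\pair B{\cK A}=-\int_{\Sph}[D,\check A,\check B],\qquad A,B\in\cH .
\end{equation}
In particular $\cK$ is symmetric for $\pair\cdot\cdot$.

By \eqref{eq:physical} and \eqref{eq:alg}, $\cL_0$ is a pseudodifferential operator of order $2\alpha$ on $\R^3\smallsetminus\{0\}$. Its principal symbol at the point $k$ and frequency $x$ is the scalar $-k\cdot D(x)k$, so it is elliptic. As $q_0$ is smooth off the origin, the values of $A\in\cH$ outside an annulus contribute, inside it, a smooth term controlled by $\|A\|_{L^1(\Sph)}$. Interior elliptic estimates give, for $r\ge0$,
\begin{equation}\label{eq:elliptic}
\|A\|_{H^{r+2\alpha}(\Sph)}\lesssim_r\|\cK A\|_{H^r(\Sph)}+\|A\|_{L^2(\Sph)},
\end{equation}
locally uniformly in $(\alpha,\mm)$. They also show that $L^2$ solutions of $(\cK-\mu)A=F\in\cH$ are smooth. Together with symmetry, this yields the Fredholm alternative: $(\cK-\mu)A=F$ is solvable in $\cH$ if and only if $\pair FB=0$ for all $B\in\ker(\cK-\mu)$.

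\subsection{Construction of the eigenvalue}
The argument is of Krein-Rutman type.

\begin{proof}[Proof of Proposition \ref{prop:eigen}]
We start with a maximum principle: \emph{if $A\in\cH$ is nonnegative and nonzero and $\cK A\le\mu A$, then $A>0$}. Otherwise there are $k$ and a unit $b\perp k$ with $(b\otimes b,A(k))=0$. By \eqref{eq:alg} and Lemma \ref{lem:nondeg},
\begin{equation*}
(b\otimes b,\cL_0A(k))=\int[q_0(k-l),b\otimes b,A(l)]\dd l>0,
\end{equation*}
which contradicts $\cK A\le\mu A$.

Let $J$ be the set of $\mu$ for which some $A_*>0$ satisfies $(\mu-\cK)A_*>0$, and let $\Pi=|k|^{-\beta}P_k\in\cH$. The set $J$ is a nonempty open half-line. It is bounded below, because $\mu\pair\Pi{A_*}>\pair{\cK\Pi}{A_*}\ge-C\pair\Pi{A_*}$. Put $\lambda=\inf J$.

If $\mu\in J$ and $(\mu-\cK)B\ge0$, then $B\ge0$. Otherwise the least $t>0$ with $B+tA_*\ge0$ contradicts the maximum principle. So $\mu-\cK$ is injective, hence invertible, and $A_\mu=(\mu-\cK)^{-1}\Pi\ge0$.

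Since $\pair\Pi\Pi=\pair{(\mu-\cK)\Pi}{A_\mu}$, the norms $\|A_\mu\|_{L^2}$ stay away from zero as $\mu\downarrow\lambda$. By \eqref{eq:elliptic}, a subsequence of $A_\mu/\|A_\mu\|_{L^2}$ converges smoothly to a nonzero $\Lambda\ge0$ with $(\lambda-\cK)\Lambda=t\Pi$ for some $t\ge0$. Then $\Lambda>0$ by the maximum principle, and $t=0$ because $\lambda\notin J$.

If $\cK B=\lambda B$, take the least $t\in\R$ with $B+t\Lambda\ge0$. The maximum principle forces $B+t\Lambda=0$. Finally, pairing with $\Lambda$ shows that
\begin{equation}\label{eq:CW}
A>0\ \text{ and }\ \mu_1A\le\cK A\le\mu_2A\quad\Longrightarrow\quad\mu_1\le\lambda\le\mu_2 ,
\end{equation}
which gives the uniqueness of $\lambda$.
\end{proof}

\begin{lemma}\label{lem:dependence}
The pair $(\lambda,\Lambda)$ depends continuously on $(\alpha,\mm)$, and $\lambda$ is real analytic along segments of profiles. The derivative $\partial_\alpha\lambda$ exists, is continuous in $(\alpha,\mm)$, and equals $\pair\Lambda F$, where
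\begin{equation*}
F=\partial_\eps\big|_{\eps=0}\,\cK_{\alpha+\eps}(|k|^\eps\Lambda)\quad\text{on }\Sph .
\end{equation*}
\end{lemma}

\begin{proof}
Continuity of $\lambda$ follows from \eqref{eq:CW}, applied to the perturbed operator and $A=|k|^\eps\Lambda$. Continuity of $\Lambda$ in $C^\infty(\Sph)$ then follows from \eqref{eq:elliptic} and uniqueness.

The operator $\cK$ is linear in $\mm$, and $\lambda$ is algebraically simple because $\pair\Lambda\Lambda\ne0$. So the implicit function theorem in Sobolev spaces gives, locally along a segment, an analytic branch of eigenpairs. Its eigensections stay positive, hence it is the principal branch.

Put $\lambda'=\pair\Lambda F$ and solve $(\cK-\lambda)B=\lambda'\Lambda-F$. Then $A=|k|^\eps(\Lambda+\eps B)$ satisfies $\cK_{\alpha+\eps}A=(\lambda+\eps\lambda')A+O(\eps^2)$ uniformly on $\Sph$. By \eqref{eq:CW}, $\partial_\alpha\lambda=\lambda'$, and this is continuous because $\Lambda$ is.
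\end{proof}

\section{Convexity Estimate}\label{sec:convex}

Fix a smooth even function $\eta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Let $a_\eta=\int\eta^2$. For $L\ge2$ and $R>0$ put
\begin{equation*}
\chi(k)=\eta\big(L^{-1}\log(|k|/R)\big).
\end{equation*}

\begin{lemma}\label{lem:approx}
For $A\in\cH$, uniformly in $k\ne0$, $L$ and $R$,
\begin{equation*}
|\cL A-\cL_0A|\lesssim_A|k|^{-\beta},\qquad|\cL(\chi A)-\chi\cL A|\lesssim_AL^{-1}|k|^{2-2\alpha-\beta}.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eq:L}, the first quantity is $\lesssim|k|^2\int|q-q_0||\delta_pA|\dd p$. Here $|q-q_0|\lesssim|p|^{-3-2\alpha}\langle p\rangle^{-2}$, and $|\delta_pA|\lesssim|p|^2|k|^{-\beta-2}$ for $|p|\le|k|/2$. This region contributes $\lesssim|k|^{-\beta}$, since $\int|q-q_0||p|^2\dd p<\infty$. By scaling, the rest contributes $\lesssim\langle k\rangle^{-2}|k|^{2-2\alpha-\beta}\le|k|^{-\beta}$.

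The second quantity is $|\cL F(k)|$ with $F=(\chi-\chi(k))A$. We have $|\delta_pF(k)|\lesssim L^{-1}|p|^2|k|^{-\beta-2}$ for $|p|\le|k|/2$, and $|F(l)|\lesssim L^{-1}|\log(|l|/|k|)|\,|l|^{-\beta}$ for all $l$. Now use $|q|\le|q_0|$ and scaling.
\end{proof}

In particular, there is $\rho>0$ such that
\begin{equation}\label{eq:super}
\cL\Lambda\le(\lambda|k|^{2-2\alpha}+\rho)\Lambda\qquad\text{for all }k\neq0 .
\end{equation}
Let $R_L=e^LL^{1/(2-2\alpha)}$. If $R\ge R_L$, then $|k|^{2-2\alpha}\ge L$ on the support of $\chi$, and there
\begin{equation}\label{eq:quasi}
\cL(\chi A)=|k|^{2-2\alpha}\big(\chi\cK A+O(L^{-1}|k|^{-\beta})\big).
\end{equation}
Define the energy
\begin{equation*}
\cE(U)=\iint[q(k-l),U(k),U(l)]\dd k\dd l-\int(k\cdot Q(0)k)\,(U,U)\dd k .
\end{equation*}
For $A,B\in\cH$ the function $|k|^{2-2\alpha}(A,B)$ has degree $-3$, and $\int_{\operatorname{supp}\chi}|k|^{-3}\dd k\le8\pi L$. So \eqref{eq:quasi} gives
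\begin{equation}\label{eq:trunc}
\cE(\chi A)=a_\eta L\pair A{\cK A}+O_A(1).
\end{equation}

The next estimate is the core of the paper. It says that $\chi\Lambda$ almost minimizes $\cE$ among positive sections with the same determinant. The competitor needs no regularity.

\begin{proposition}\label{prop:convex}
Let $L\ge2$ and $R\ge R_L$. Let $U$ be an integrable section which is positive where $\chi>0$, vanishes elsewhere, and satisfies $\det U=\det(\chi\Lambda)$. Let $e^{\pm y(k)}$, with $y\ge0$, be the eigenvalues of $U$ relative to $\chi\Lambda$. Then
\begin{equation*}
\cE(U)\ge a_\eta\lambda L+c\int y^2\chi^2|k|^{-3}\dd k-C,
\end{equation*}
with $c,C>0$ independent of $L$, $R$ and $U$.
\end{proposition}

\begin{proof}
Put $A=\chi\Lambda$. Diagonalizing $A^{-1/2}UA^{-1/2}$ on $k^\perp$, we write measurably
\begin{equation*}
A=A_++A_-,\qquad U=e^yA_++e^{-y}A_- ,
\end{equation*}
where $A_\pm\ge0$ have rank one and $\tr A_\pm\asymp\chi|k|^{-\beta}$. The section $Y=y(A_+-A_-)$ is integrable. It satisfies $(Y,A)=0$, because $(A_\pm,A_\pm)=0$.

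Denote evaluation at $l$ by a prime, and write $q=q(k-l)$. Then
\begin{equation*}
[q,U,U']=\sum_{i,j\in\{+,-\}}e^{iy+jy'}[q,A_i,A_j'],
\end{equation*}
and the four brackets are nonnegative. We use $e^z\ge1+z$ in three terms, and $e^{y+y'}\ge1+y+y'+\frac12y^2$ in the term $(+,+)$. This gives
\begin{equation*}
[q,U,U']\ge[q,A,A']+[q,Y,A']+[q,A,Y']+\tfrac12y^2[q,A_+,A_+'].
\end{equation*}
Since $(U,U)=(A,A)$, integration yields
\begin{equation}\label{eq:threeterms}
\cE(U)\ge\cE(A)+2\int(Y,\cG A)\dd k+\frac12\iint y^2[q,A_+,A_+']\dd k\dd l .
\end{equation}

The first term is $a_\eta\lambda L+O(1)$, by \eqref{eq:trunc}. For the second, \eqref{eq:quasi} shows that $\cG A$ is a scalar multiple of $A$ plus $O(L^{-1}|k|^{2-2\alpha-\beta})$. As $(Y,A)=0$, we get
\begin{equation*}
|(Y,\cG A)|\lesssim L^{-1}y\chi|k|^{-3}.
\end{equation*}
For the third, fix $k$. On one of the shells $\{|k|/2\le|l|\le|k|\}$ and $\{|k|\le|l|\le2|k|\}$ we have $\chi(l)\ge\chi(k)$. Apply Lemma \ref{lem:nondeg} with $k$ and $l$ exchanged, and with $b$ spanning the range of $A_+(k)$. Since $|k|\ge1$,
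\begin{equation*}
\int[q,A_+,A_+']\dd l\gtrsim\chi(k)^2|k|^{-3-2\alpha-2\beta}\int_{\text{shell}}(b\cdot\bar l)^4\dd l\asymp\chi(k)^2|k|^{-3}.
\end{equation*}
By Young's inequality, half of the third term in \eqref{eq:threeterms} absorbs the second, up to an error $O(L^{-1})$.
\end{proof}

\begin{corollary}\label{cor:min}
If $B\in\cH$ is positive and $\det B=\det\Lambda$, then $\pair B{\cK B}\ge\lambda$, with equality only for $B=\Lambda$.
\end{corollary}

\begin{proof}
Take $U=\chi B$, so that $y$ depends only on $\bar k$. Use \eqref{eq:trunc}, divide by $a_\eta L$ and let $L\to\infty$. We obtain $\pair B{\cK B}\ge\lambda+c\int_{\Sph}y^2$.
\end{proof}

\section{Proof of Existence and Uniqueness}\label{sec:exist}

We prove Theorem \ref{thm:main}(i) and the first assertion of (iii). Put $N(\Gamma)=\int(\Lambda,\Gamma)\dd k$. Since $\Lambda>0$ and $2+\beta=2s$, the spectrum of a random field $M$ satisfies $N(\Gamma)\asymp\E\|M\|^2_{\dot H^{-s}}$. Let $V(k)=\lambda|k|^{2-2\alpha}-2\nu|k|^2$. In both cases $V$ is bounded above, and \eqref{eq:super} reads
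\begin{equation*}
0\le\cG\Lambda\le(\kappa+V+\rho)\Lambda .
\end{equation*}

\subsection{Existence}
We sum the Wiener chaos expansion, as Le Jan and Raimond \cite{LR} did for scalars. Let $M^{(-1)}=0$ and
\begin{equation*}
M^{(j)}_t=e^{t\cA}M_0+\int_0^te^{(t-r)\cA}\curl(\mathrm dW_r\times M_r^{(j-1)}).
\end{equation*}
The increments $M^{(j)}-M^{(j-1)}$ lie in different chaoses, so the spectra $\Gamma^{(j)}$ increase with $j$. As in Lemma \ref{lem:spectrum}, $\partial_t\Gamma^{(j)}=\cG\Gamma^{(j-1)}-\kappa\Gamma^{(j)}$. Pairing with $\Lambda$ and using Tonelli's theorem, we get
\begin{equation*}
N(\Gamma^{(j)}_t)+\int_0^tN(\kappa\Gamma_r^{(j)})\dd r\le N(\Gamma_0)+\int_0^tN\big((\kappa+V+\rho)\Gamma_r^{(j-1)}\big)\dd r .
\end{equation*}
By induction all terms are finite. In particular $M^{(j)}\in L^2_{t,\omega}\dot H^{1-s}\subset L^2_{t,\omega}H^{-s_*}$ on bounded time intervals, so the next iterate is defined. Replace $j-1$ by $j$ on the right, cancel the terms with $\kappa$ and apply Gr\"onwall's lemma:
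\begin{equation}\label{eq:chaos}
N(\Gamma_t^{(j)})+\int_0^tN(V^-\Gamma_r^{(j)})\dd r\le e^{(\rho+\sup V^+)t}N(\Gamma_0).
\end{equation}

Next, pair the equation for $\Gamma^{(j+1)}$ with $P_k\mathbf 1_{\{1\le|k|\le2\}}$ and integrate in $k$ and $t$. By \eqref{eq:chaos}, the term containing $\cG\Gamma^{(j)}$ is bounded uniformly in $j$. By the second bound of Lemma \ref{lem:nondeg}, this term controls $\int_0^t\int_{|l|\ge1}|l|^{-3-2\alpha}\tr\Gamma^{(j)}_r\dd l\dd r$. Hence $M^{(j)}$ is bounded in $L^2_{t,\omega}H^{-s_*}$.

By orthogonality, $M^{(j)}$ converges in that space, and in $L^2_\omega\dot H^{-s}$ for each $t$. The limit solves \eqref{eq:KK}, by \eqref{eq:QV}, and satisfies \eqref{eq:chaos}. If $\lambda\le0$, this gives \eqref{eq:gain}. If $\lambda>0$, then $\sup V^+\lesssim\nu^{1-1/\alpha}$, which gives the bound in (iii).

\subsection{Uniqueness}
Let $\lambda\le0$, and let $M\in L^2_{t,\omega}\dot H^{-s+1-\alpha}$ be a solution with $M_0=0$. Take $R=1$ and pair \eqref{eq:spectrum} with $\chi\Lambda$. By symmetry of $\cL$, Lemma \ref{lem:approx} and \eqref{eq:super},
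\begin{equation*}
N(\chi\Gamma_t)\le\rho\int_0^tN(\chi\Gamma_r)\dd r+\frac CL\int_0^T\E\|M_r\|^2_{\dot H^{-s+1-\alpha}}\dd r .
\end{equation*}
Applying Gr\"onwall's lemma and letting $L\to\infty$ gives $\Gamma=0$. Uniqueness follows by linearity.

\section{Proof of Nonexistence}\label{sec:nonexist}

\subsection{Growth of second moments}
We use a matrix version of the entropy argument of Donsker and Varadhan \cite{DV}.

\begin{proposition}\label{prop:growth}
Let $\lambda>0$. There are $c_1,c_2,R_0>0$, depending only on $\alpha$ and $\mm$, with the following property. Let $M$ be a square-integrable solution on $[0,T)$ with $M_0\ne0$, and let $0<t_0<T$. Then for all $R\ge R_0$ and almost every $t\in(t_0,T)$,
\begin{equation}\label{eq:growth}
\E\|M_t\|^2_{H^{-s_*}}\ge c_0R^{-7}\exp\big((c_1R^{2-2\alpha}-c_2\nu R^2)(t-t_0)\big),
\end{equation}
where $c_0>0$ does not depend on $R$, $t$ or $T$.
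\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial lower bound.} By \eqref{eq:spectrum},
\begin{equation*}
\Gamma_t=e^{-t\kappa}\Gamma_0+\int_0^te^{-(t-r)\kappa}\,\cG\Gamma_r\dd r .
\end{equation*}
Fix $t_1\in(t_0,T)$. The first term shows that $\Gamma_r(l)\gtrsim b(l)\otimes b(l)$ for $r\le t_1$ and $l$ in a bounded set $E$ of positive measure, where $b(l)\perp l$ is a unit vector. Insert this in the second term. By Lemma \ref{lem:nondeg}, for $|k|\ge1$ and $t\in[t_0/2,t_1]$,
\begin{equation*}
\Gamma_t(k)\gtrsim|k|^{-3-2\alpha}\Big(\int_E(b(l)\cdot\bar k)^4\dd l\Big)P_k .
\end{equation*}
The integral is continuous in $\bar k$ and not identically zero, so $\Gamma_t(l)\gtrsim P_l$ on some open set. We repeat the argument with the second bound of Lemma \ref{lem:nondeg} and obtain
\begin{equation}\label{eq:lower}
\Gamma_t(k)\gtrsim|k|^{-3-2\alpha}P_k,\qquad|k|\ge1,\quad t\in[t_0,t_1].
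\end{equation}
At $t=t_0$ the constant does not depend on $t_1$.

\emph{Step 2: growth of the entropy.} Fix $L$ such that $a_\eta\lambda L-C\ge1$ in Proposition \ref{prop:convex}, and let $R\ge R_0=R_L$. Put $A=\chi\Lambda$ and $z=\int(A,A)\dd k$. By scaling, $z=c_1^{-1}R^{2\alpha-2}$ for a constant $c_1$. The probability measure $\pi=z^{-1}(A,A)\dd k$ lives on $|k|\asymp R$ and has density $\lesssim R^{-3}$. Define
\begin{equation*}
S(t)=\frac12\int\log\det\Gamma_t\dd\pi,\qquad g=\Big(\frac{\det A}{\det\Gamma_t}\Big)^{1/2},\qquad U=g\,\Gamma_t .
\end{equation*}
By \eqref{eq:lower}, $g$ is bounded, so $U$ is admissible in Proposition \ref{prop:convex}. We have $\frac12\partial_t\log\det\Gamma=(\Gamma,\partial_t\Gamma)/(\Gamma,\Gamma)\ge-\kappa$, so we may integrate this identity against $\pi$ and in time. We find
\begin{equation*}
z\,S'(t)=\iint g(k)^2[q(k-l),\Gamma_t(k),\Gamma_t(l)]\dd k\dd l-\int\kappa\,(A,A)\dd k .
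\end{equation*}
The bracket is nonnegative and symmetric in $k$ and $l$. Replacing $g(k)^2$ by $g(k)g(l)$ therefore does not increase the integral, and
\begin{equation*}
z\,S'(t)\ge\cE(U)-2\nu\int|k|^2(A,A)\dd k\ge1-c_2\nu R^2z .
\end{equation*}
So $S'\ge c_1R^{2-2\alpha}-c_2\nu R^2$. By \eqref{eq:lower}, $e^{S(t_0)}\gtrsim R^{-3-2\alpha}$. By Jensen's inequality, $e^{S(t)}\le\int\tr\Gamma_t\dd\pi\lesssim R^{2\alpha}\E\|M_t\|^2_{H^{-s_*}}$. These three bounds give \eqref{eq:growth}.
\end{proof}

\subsection{From solutions without moments to square-integrable solutions}
The use of many translates to improve a bound is classical in harmonic analysis \cite{Hor,Ste}. Here there is no linear solution operator to work with, since local solutions may not be unique. We test instead against exponential martingales, a device used for transport equations in \cite{Mau}.

\begin{proposition}\label{prop:transfer}
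Let $\nu,\gamma\ge0$, $T\in(0,\infty]$ and $n\ge1$. Let $\mathcal D(T,\gamma,n)$ be the set of data in $\cX$ that have a local solution with
\begin{equation}\label{eq:event}
\P\Big(\tau\ge T,\ \int_0^Te^{-\gamma t}\|M_t\|^2_{H^{-s_*}}\dd t\le n\Big)\ge\frac1n .
\end{equation}
If the closure of $\mathcal D(T,\gamma,n)$ has an interior point, then some nonzero datum has a solution on $[0,T)$ with $\E\int_0^Te^{-\gamma t}\|M_t\|^2_{H^{-s_*}}\dd t<\infty$.
\end{proposition}

\begin{proof}
For some $M_*$, $r$ and $\delta$, the closure contains all elements of $\cX$ at distance less than $\delta$ from $M_*$ in the Hilbert space $\dot H^{-s}\cap H^r$. Fix a nonzero divergence-free Schwartz field $\phi$ of norm less than $\delta$ in that space.

\emph{Step 1: the dual estimate to be proved.} A \emph{control} is a finite sum $h=\sum h_i(t)\sigma_i$, where the $h_i$ are compactly supported step functions. Let $Z^h$ be the exponential martingale of $\int\langle h,\mathrm dW\rangle_{U_0}$, and let $m^h$ solve the uniformly parabolic equation
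\begin{equation*}
\partial_tm^h=\cA m^h+\curl(h\times m^h),\qquad m^h_0=\phi .
\end{equation*}
Take finitely many controls $h_a$ and fields $\psi_a\in C_c^\infty((0,T')\times\R^3)$, with $T'<T$. Put
\begin{equation*}
\Psi=\sum_aZ^{h_a}\psi_a,\qquad\|\Psi\|^2=\E\int_0^Te^{\gamma t}\|\Psi_t\|^2_{H^{s_*}}\dd t,\qquad\ell=\sum_a\int_0^T\langle m^{h_a},\psi_a\rangle\dd t .
\end{equation*}
We claim that
\begin{equation}\label{eq:dual}
|\ell|\le\sqrt2\,n\,\|\Psi\| .
\end{equation}
Let $\zeta_a$ solve the backward equation
\begin{equation*}
\partial_t\zeta_a+\cA\zeta_a+\curl\zeta_a\times h_a=-\psi_a,\qquad\zeta_a(T')=0.
\end{equation*}
All derivatives of $h_a$ in $x$ are bounded, so $\zeta_a$ is continuous in time with Schwartz values. By duality, $\ell=\sum_a\langle\phi,\zeta_a(0)\rangle$.

\emph{Step 2: distant translates.} For $j=1,\dots,N$, let a superscript $j$ denote translation by $jd_Ne_1$, and let $\Sigma f=N^{-1/2}\sum_jf^j$. Translates tend weakly to zero in $U_0$ and in Sobolev spaces. We can therefore take $d_N\ge1$ so large that the following inner products are at most $N^{-2}$ in modulus, uniformly in time:
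\begin{itemize}
\item those between distinct translates of the $h_a$, in $U_0$;
\item those between distinct translates of $\phi$, in $\dot H^{-s}\cap H^r$;
\item those between distinct translates of any of $\phi,\psi_a,\zeta_a$, in $L^2$ and $H^{s_*}$;
\item those between $M_*$ and $\zeta_a^j(0)$, in $L^2$.
\end{itemize}
For large $N$, the field $M_*+\Sigma\phi$ then lies in the closure of $\mathcal D(T,\gamma,n)$. Choose a datum $M_0\in\mathcal D(T,\gamma,n)$ within $1/N$ of it in $L^2$, and a local solution $M$ satisfying \eqref{eq:event}. On its probability space define
\begin{equation*}
Z^{a,j}=Z^{h_a^j},\qquad\Psi^N=N^{-1/2}\sum_{a,j}Z^{a,j}\psi_a^j .
\end{equation*}
The law of $W$ is translation invariant, so $\|\Psi^N\|\to\|\Psi\|$.

\emph{Step 3: law of large numbers.} Apply It\^o's formula to $Z^{a,j}\langle M,\zeta_a^j\rangle$ and sum. On the event in \eqref{eq:event},
\begin{equation}\label{eq:LLN}
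\int_0^{T'}\langle M,\Psi^N\rangle\dd t=\sum_a\langle M_0,\Sigma\zeta_a(0)\rangle+\mathcal N,
\end{equation}
where
\begin{equation*}
\mathcal N=N^{-1/2}\sum_{a,j}\int_0^{\tau'}Z^{a,j}\Big(\langle M\times\curl\zeta_a^j,\mathrm dW\rangle+\langle M,\zeta_a^j\rangle\langle h_a^j,\mathrm dW\rangle_{U_0}\Big).
\end{equation*}
Here $\tau'$ is the minimum of $\tau$, $T'$ and the first time at which $\int_0^te^{-\gamma r}\|M_r\|^2_{H^{-s_*}}\dd r$ exceeds $n$. By Step 2, the sum on the right of \eqref{eq:LLN} tends to $\ell$.

Let $Z_*=\max_{a,j}\sup_tZ_t^{a,j}$. Doob's inequality gives $\E Z_*^4\lesssim N$. The $\zeta_a$ are Schwartz and the translates are separated, so $\|\sum_jZ^{a,j}\curl\zeta_a^j\|_{C^3_b}\lesssim Z_*$. Multiplication by $C_b^3$ functions is bounded on $H^{-s_*}$. The Gram matrices of $(h_a^j)_j$ and $(\zeta_a^j)_j$ are bounded uniformly in $N$, so
\begin{equation*}
\Big\|\sum_jZ^{a,j}\langle M,\zeta_a^j\rangle h_a^j\Big\|^2_{U_0}\lesssim Z_*^2\sum_j\langle M,\zeta_a^j\rangle^2\lesssim Z_*^2\|M\|^2_{H^{-s_*}}.
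\end{equation*}
With \eqref{eq:QV}, these bounds give $\E\mathcal N^2\lesssim N^{-1}\E Z_*^2\lesssim N^{-1/2}$.

By Markov's inequality, $\int_0^Te^{\gamma t}\|\Psi_t^N\|^2_{H^{s_*}}\dd t\le2n\|\Psi^N\|^2$ outside an event of probability at most $1/(2n)$. So with probability at least $1/(2n)$, the identity \eqref{eq:LLN} holds and its left side has modulus at most $\sqrt2\,n\|\Psi^N\|$. Its right side tends to $\ell$ in probability. This proves \eqref{eq:dual}.

\emph{Step 4: conclusion.} By \eqref{eq:dual}, $\Psi\mapsto\ell$ is a well-defined bounded linear functional on a subspace of the $W$-adapted processes. The Riesz theorem gives a $W$-adapted process $\widetilde M$ such that $\E\int_0^Te^{-\gamma t}\|\widetilde M_t\|^2_{H^{-s_*}}\dd t\le2n^2$ and, for every control $h$,
\begin{equation*}
\E[Z_t^h\widetilde M_t]=m_t^h\qquad\text{for almost every }t.
\end{equation*}
By It\^o's isometry,
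\begin{equation*}
\E\Big[Z_t^h\int_0^t\langle\widetilde M\times\curl\zeta,\mathrm dW\rangle\Big]=\int_0^t\langle m^h\times\curl\zeta,h\rangle\dd r .
\end{equation*}
So the two sides of the weak form of \eqref{eq:KK}, with datum $\phi$, have the same expectation against $Z^h_t$. For a countable family of controls, the $Z_t^h$ are total among the square-integrable functionals of $W|_{[0,t]}$. Hence $\widetilde M$ is divergence free and satisfies the weak form for almost every $t$. After a modification on a null set of times, it is a solution.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\lambda>0$ and $\nu=0$. Letting $R\to\infty$ in \eqref{eq:growth} shows that no nonzero datum has a square-integrable solution. By Proposition \ref{prop:transfer}, each set $\mathcal D(1/n,0,n)$ is nowhere dense. A datum that has a local solution with $\P(\tau>0)>0$ belongs to one of these sets. This proves (ii).

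For small $\nu>0$, take $R=(c_1/(2c_2\nu))^{1/(2\alpha)}\ge R_0$ and $\gamma=\frac12c_1R^{2-2\alpha}=c\,\nu^{1-1/\alpha}$. By \eqref{eq:growth}, no nonzero datum has a solution with $\E\int_0^\infty e^{-\gamma t}\|M_t\|^2_{H^{-s_*}}\dd t<\infty$. So each set $\mathcal D(\infty,\gamma,n)$ is nowhere dense. For data outside their union, every global solution has $\int_0^\infty e^{-\gamma t}\|M_t\|^2_{H^{-s_*}}\dd t=\infty$ almost surely. This proves (iii).
\end{proof}

\section{Location of the Threshold}\label{sec:threshold}

We prove Theorem \ref{thm:threshold}. The continuity of $\lambda$ is part of Lemma \ref{lem:dependence}.

\subsection{Isotropic profiles}
Here $D=|x|^{2\alpha}(d_L\,\bar x\otimes\bar x+d_NP_x)$. The solenoidal part of the noise has $d_N=(1+\alpha)d_L$, and the potential part has $d_L=(1+2\alpha)d_N$. Hence $0<d_L\le3d_N$.

By uniqueness, $\Lambda$ is a multiple of $|k|^{-\beta}P_k$. So $\check\Lambda$ is isotropic and divergence free, which forces
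\begin{equation*}
\check\Lambda=c_\alpha|x|^{-3/2-\alpha}(\bar x\otimes\bar x+\theta P_x),\qquad\theta=\frac{1-2\alpha}4 .
\end{equation*}
The constant $c_\alpha$ is continuous and nonzero for $\alpha\in[0,1]$. By \eqref{eq:form},
\begin{equation}\label{eq:iso}
\lambda=-8\pi c_\alpha^2\,\theta\,(2d_N+\theta d_L).
\end{equation}
As $\theta>-\frac14$, the last factor exceeds $d_N$. This proves (a).

\subsection{The Minkowski problem}
Let $\alpha=\frac12$, so that $\beta=1$. We use the solution of the smooth Minkowski problem \cite{Nir,CY}: \emph{for every smooth positive even function $f$ on $\Sph$ there is an even function $h$, smooth off the origin and homogeneous of degree $1$, such that $\nabla^2h(k)$ is positive on $k^\perp$ with determinant $f(k)$ for all $k\in\Sph$.} It is the support function of the origin-symmetric convex body with Gauss curvature $1/f$.

Take $f=\det\Lambda$ and $B=\nabla^2h\in\cH$. Off the origin, $\check B=-\check h\;x\otimes x$ has rank at most one. Corollary \ref{cor:min} and \eqref{eq:form} give
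\begin{equation*}
\lambda\le\pair B{\cK B}=-\int_{\Sph}[D,\check B,\check B]=0 .
\end{equation*}
This is the inequality in (b).

\subsection{The case of equality}
Suppose that $\lambda(\frac12,\mm)=0$. Then $\Lambda=B$ by Corollary \ref{cor:min}, so $\check\Lambda=w\,x\otimes x$ with $w\not\equiv0$ smooth and even. Put $E=D\boxtimes\check\Lambda=wD^\perp$, which has degree $-1$.

By \eqref{eq:physical}, $P_k\widehat EP_k=0$. So $\widehat E=k\otimes z+z\otimes k$, with $z$ smooth, odd and of degree $-3$. Interpreting $z$ as a principal value, we get $E=\frac12(\nabla v+\nabla v^\top)$, with $v$ smooth, odd and of degree $0$. Since $Ex=0$ and $x\cdot\nabla v=0$, we have $v=\nabla\psi$ for $\psi=x\cdot v$. Thus $\nabla^2\psi=wD^\perp$.

It remains to see that $w$ has a sign. At $x\in\Sph$, take an orthonormal basis $t_1,t_2$ of $x^\perp$. By the symmetry of third derivatives,
\begin{equation*}
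(\partial_{t_1}w)D^\perp t_2-(\partial_{t_2}w)D^\perp t_1=O(|w|).
\end{equation*}
Since $D^\perp>0$ on $x^\perp$, we get $|\nabla w|\lesssim|w|$ on $\Sph$, so $w$ never vanishes. Changing the signs of $w$ and $\psi$ if necessary, we obtain \eqref{eq:hessian}.

Conversely, assume \eqref{eq:hessian}. Then $w\,x\otimes x$ is even and of degree $-2$. Its Fourier transform $A$ is a positive multiple of
\begin{equation*}
|k|^{-1}\int_{\Sph\cap k^\perp}w(e)\,e\otimes e\dd e ,
\end{equation*}
which is a positive element of $\cH$. We have $\widehat{D\boxtimes\check A}=-\widehat\psi\;k\otimes k$, so $\cK A=0$ by \eqref{eq:physical}. Hence $\lambda=0$, and after normalization $\check\Lambda=w\,x\otimes x$.

We now compute $\partial_\alpha\lambda$ in this case. Let $C_\eps$ be the inverse Fourier transform of $|k|^\eps\Lambda$. By Lemma \ref{lem:dependence} and \eqref{eq:form},
\begin{equation*}
\partial_\alpha\lambda=-\partial_\eps\big|_{0}\int_{\Sph}[D_{1/2+\eps},C_\eps,C_\eps]=-2\,\partial_\eps\big|_0\int_{\Sph}C_\eps:\nabla^2\psi .
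\end{equation*}
The derivative of $D$ does not contribute, because $C_0$ has rank one. Now $C_\eps:\nabla^2\psi$ is the divergence of the field $C_\eps\nabla\psi$, which has degree $-2-\eps$. Therefore
\begin{equation*}
\int_{\Sph}C_\eps:\nabla^2\psi=-\eps\int_{\Sph}x\cdot C_\eps\nabla\psi .
\end{equation*}
It follows that $\partial_\alpha\lambda=2\int_{\Sph}w\psi>0$. This completes (b).

\subsection{Axisymmetric and generic profiles}
Let $\alpha=\frac12$, take $e_3$ as the axis, and put $v=P_xe_3$ for $x\in\Sph$. If $\psi$ has degree $1$ and equals $f(x_3)$ on $\Sph$, then on $\Sph$
\begin{equation}\label{eq:axi}
\nabla^2\psi=(f-x_3f')P_x+f''\,v\otimes v .
\end{equation}
If $\mm$ has both symmetries in (c), then $D^\perp=a(x_3)P_x+b(x_3)\,v\otimes v$ with smooth even functions $a>0$ and $b$. Let $f$ solve the linear equation $af''=b\,(f-x_3f')$ with $f(0)=1$ and $f'(0)=0$. It is even. The function $g=f-x_3f'$ satisfies $ag'=-x_3bg$, so it is positive. Thus \eqref{eq:hessian} holds with $w=g/a$.

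Conversely, let $\mm$ be incompressible, rotationally symmetric and of Hessian type. By uniqueness $\Lambda$ is rotationally symmetric, and hence so are $w$ and $\psi$. By \eqref{eq:axi}, $D^\perp$ is symmetric under the reflections.

It remains to check that $D^\perp$ determines an incompressible profile. If two divergence-free tensors of degree $1$ have the same transverse tensor, their difference is $x\otimes z+z\otimes x$ with $z$ of degree $0$. Taking the divergence gives $4z+x\dv z=0$, and taking it again gives $6\dv z=0$. So $z=0$. Finally $D$ determines $\mm$, because $\widehat D$ is a multiple of $q_0$ off the origin. Hence $\mm$ is symmetric under the reflections.

In particular, for $0<|\eps|\le1$ the profile \eqref{eq:example} is not of Hessian type, since its second term changes sign under the reflections. So it has $\lambda(\frac12,\mm)<0$. Along the segment joining it to any other profile, $\lambda$ is analytic and therefore has finitely many zeros. This gives density, and openness follows from continuity. This proves (c).

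\subsection{Nearly isotropic profiles}
Let $\mm_0$ be isotropic. By (a), (b) and Lemma \ref{lem:dependence}, there is $\delta\in(0,\frac12)$ such that $\partial_\alpha\lambda(\alpha,\mm)>0$ for $|\alpha-\frac12|\le\delta$ and all $\mm$ near $\mm_0$. For $|\alpha-\frac12|\ge\delta$ we have
\begin{equation*}
|\lambda(\alpha,\mm_0)|\gtrsim\frac\delta{\alpha(1-\alpha)},\qquad|\lambda(\alpha,\mm)-\lambda(\alpha,\mm_0)|\lesssim\frac{\|\mm-\mm_0\|_\infty}{\alpha(1-\alpha)} .
\end{equation*}
The first bound follows from \eqref{eq:iso} and \eqref{eq:D}, and the second from \eqref{eq:CW} with $A=|k|^{-\beta}P_k$. So for $\mm$ close to $\mm_0$, the function $\lambda(\cdot,\mm)$ has a single zero $\alpha_c$, where it passes from negative to positive values. By (b), $\alpha_c\ge\frac12$, with equality exactly for profiles of Hessian type. This proves (d), and with it Remark \ref{rem:example}.

\end{document}
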